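\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sasoglu}{{\c S}a{\c s}o{\u g}lu}

\title{A Short Proof of Polarization and Its Speed over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mori gave conditions under which a matrix over a finite field polarizes every discrete memoryless channel, and determined the speed of polarization up to the second order.
The known proofs go through three stages: polarization, its first-order speed, and a bootstrap to the second order.
We obtain polarization and its speed in one stage, from two elementary facts about Bhattacharyya parameters.
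A channel bounded away from pure noise has a very good descendant at bounded depth, and a very good channel polarizes at full speed with probability at least one half.
L\'evy's zero-one law then gives the theorem, and the second-order term is read off from the central limit theorem.
The proof applies to every matrix that polarizes all channels.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Overview}
Ar{\i}kan's polar codes~\cite{Ari} rest on a recursive transform which turns copies of a channel into almost noiseless and almost useless subchannels.
Ar{\i}kan and Telatar~\cite{AT} found how fast this happens.
Korada, \Sasoglu\ and Urbanke~\cite{KSU} treated larger binary kernels, and \Sasoglu, Telatar and Ar{\i}kan~\cite{STA} treated the $2\times2$ kernel over prime fields.

The main theorem of Mori's thesis~\cite{Mori} extends these results to $\ell\times\ell$ kernels over $\Fq$.
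A lower triangular, non-diagonal kernel polarizes every channel if $q$ is prime (Theorem~5.12 there), or if a certain ratio of its entries is a primitive element (Corollary~5.13).
Moreover, on the good subchannels the double logarithm of the inverse Bhattacharyya parameter obeys a central limit theorem (Theorem~5.18).
Theorems~2.5, 3.6 and~3.7 of the thesis are the binary case.
We give a new proof of all these statements.
The construction algorithm in Chapter~4 of the thesis and the partial polarization result for non-linear kernels (Corollary~5.11) are separate topics, which we do not treat.

\subsection{Previous proofs}
Mori proved polarization by showing, through the cutoff rate, that a channel is almost extremal if one step hardly changes its mutual information.
Mori and Tanaka~\cite{MT} pushed this approach to a necessary and sufficient condition on the kernel, by reducing to symmetric channels and then to $2\times2$ kernels.
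For prime $q$, the same implication follows from entropy inequalities~\cite{Sas,BGNRS}.
For the $2\times2$ kernel on an Abelian group, Nasser~\cite{Nas} obtained its multilevel version from compactness of the space of Blackwell measures.

The speed is proved separately.
One first obtains the exponent from the law of large numbers, an argument simplified by Tal~\cite{Tal}.
One then applies that result at a time of order $\log n$ to obtain the second-order term at time $n$~\cite{Mori,HMTU}.

\subsection{Contribution of the paper}
We prove the fast decay first and deduce polarization from it.
No estimate of the one-step change of mutual information is needed, and neither is symmetrization, reduction to $2\times2$ kernels, the law of large numbers, or a bootstrap.
The chain rule serves only to identify a probability at the end.
The conclusion is also stronger than that of~\cite{Mori}.
It holds under the sharp condition of~\cite{MT}, and it describes individual sample paths.

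The closest earlier argument is that of~\cite{STA}.
We take from it the parameters $Z_d$, the use of the triangle inequality, and the idea of a long run of squaring steps.
Subgroups of indistinguishable differences are familiar from multilevel polarization~\cite{PB,SP}.
Lemma~\ref{lem:trap} has a quantitative predecessor for the $2\times2$ kernel in~\cite[Lemma~22]{HAU}.
Its proof unrolls the same recursion as~\cite{Mori,HMTU}, where the resulting sum is bounded by its number of terms; we use instead that the sum converges.
The two lemmas of Section~\ref{sec:prel} are standard in substance (see \cite{KSU,STA,MT,WD}), and we prove them in full.
The new ingredients are the reversed order of the argument and the subgroup-shrinking step in Lemma~\ref{lem:reach}.

\subsection{Organization of the paper}
Section~\ref{sec:prel} contains definitions and one-step bounds.
Section~\ref{sec:polar} proves polarization together with its pathwise speed.
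Section~\ref{sec:speed} derives the second-order formula, and Section~\ref{sec:RS} applies the results to the Reed-Solomon kernel.

\subsection{Notations and useful facts}
We abbreviate $(u_i,\dots,u_j)$ to $u_i^j$.
Rows and columns are numbered from $0$.
Entropy and mutual information are taken to base $q$.
Besides the chain rule and the central limit theorem, we use the following textbook consequence of martingale convergence.

\begin{proposition}[L\'evy's zero-one law~\cite{Dur}]\label{prop:levy}
If an event $\cF$ is determined by random variables $B_1,B_2,\dots$, then $P(\cF\mid B_1,\dots,B_n)$ converges almost surely to the indicator of $\cF$.
\end{proposition}

\section{Preliminaries}\label{sec:prel}
Let $W$ be a channel with input alphabet $\Fq$ and a finite or countable output alphabet.
Let $I(W)$ be its mutual information under the uniform input.
Fix an invertible $\ell\times\ell$ matrix $G$ over $\Fq$, the \emph{kernel}.

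\begin{definition}
For $0\le i<\ell$, the $i$-th subchannel of $W$ is
\[
W^{(i)}(y_0^{\ell-1},u_0^{i-1}\mid u_i):=q^{1-\ell}\sum_{u_{i+1}^{\ell-1}}\ \prod_{j=0}^{\ell-1}W\bigl(y_j\mid (uG)_j\bigr).
\]
A channel $W^{(b_1)\cdots(b_n)}$ is a descendant of $W$ of depth $n$.
We put $W_n:=W^{(B_1)\cdots(B_n)}$, where $B_1,B_2,\dots$ are independent and uniform on $\{0,\dots,\ell-1\}$.
\end{definition}

By adding multiples of rows to rows above them, one can make $G$ lower triangular up to the order of its columns.
Reordering columns only renames outputs, so we assume that no reordering is needed.
Let $(g_{ij})$ be this triangular matrix and $g_0,\dots,g_{\ell-1}$ its rows.
If $G$ is already lower triangular, as in~\cite{Mori}, take $(g_{ij})=G$.
Our hypothesis on the kernel is the following.
\begin{itemize}
\item[(A)] The matrix $(g_{ij})$ is not diagonal, and no proper subfield of $\Fq$ contains all the ratios $g_{ij}/g_{ii}$.
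\end{itemize}
Each of Mori's two conditions implies (A).
Mori and Tanaka~\cite{MT} showed that (A) characterizes the kernels which polarize all channels.

\begin{definition}
Let $C_i:=g_i+\operatorname{span}(g_{i+1},\dots,g_{\ell-1})$.
Equivalently, $C_i$ consists of the vectors $eG$ with $e_0^{i}=(0,\dots,0,1)$.
The partial distance $D_i$ is the least Hamming weight in $C_i$.
The mean and the variance of $\log_\ell D_{B_1}$ are denoted by $E(G)$ and $V(G)$, and
\[
\Pi_n:=D_{B_1}\cdots D_{B_n},\qquad \Pi_0:=1 .
\]
\end{definition}

Let $g_k$ be the last row of weight at least $2$.
The later rows span exactly the vectors vanishing in coordinates $0,\dots,k$, so $D_k\ge2$.
Since $D_0=1$, both $E(G)$ and $V(G)$ are positive.
Also $\Pi_n\to\infty$ almost surely.

\begin{definition}
For $d\in\Fq$ and a proper additive subgroup $K$ of $\Fq$, let
\[
Z_d(W):=\frac1q\sum_{x,y}\sqrt{W(y\mid x)W(y\mid x+d)},\qquad
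M_K(W):=\max_{d\notin K}Z_d(W).
\]
The Bhattacharyya parameter $Z(W)$ is the average of $Z_d(W)$ over $d\ne0$.
We write $M$ for $M_{\{0\}}$.
Note that $0\le Z_d\le Z_0=1$ and $Z\le M$.
\end{definition}

\begin{lemma}\label{lem:IZ}
Along any sequence of channels, $Z\to0$ if and only if $I\to1$, and $Z\to1$ if and only if $I\to0$.
\end{lemma}
\begin{proof}
Let $p$ be the posterior distribution of a uniform input given the output.
Then $1-I(W)=\mathbb{E}[H(p)]$ and $Z(W)=\mathbb{E}[z(p)]$, where $H$ is the entropy and $z(p):=((\sum_x\sqrt{p_x})^2-1)/(q-1)$.
Both $H$ and $z$ map the simplex continuously to $[0,1]$.
Both equal $0$ exactly at the point masses, and $1$ exactly at the uniform distribution.

If two continuous functions $u,v$ from the simplex to $[0,1]$ have the same zeros, then for each $\epsilon>0$ compactness gives a constant $C$ with $u\le\epsilon+Cv$.
Thus $\mathbb{E}[v]\to0$ implies $\mathbb{E}[u]\to0$.
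Apply this to $H,z$ and to $1-H,1-z$.
\end{proof}

\begin{lemma}\label{lem:step}
For $d\ne0$ and every $i$,
\begin{equation}\label{eq:step}
\max_{c\in C_i}\prod_j Z_{dc_j}(W)\ \le\ Z_d(W^{(i)})\ \le\ \sum_{c\in C_i}\prod_j Z_{dc_j}(W).
\end{equation}
For the row $k$,
\begin{equation}\label{eq:prod}
Z_d(W^{(k)})=\prod_j Z_{dg_{kj}}(W).
\end{equation}
\end{lemma}
\begin{proof}
Let $P(u,y):=\prod_j q^{-1}W(y_j\mid x_j)$, where $x=uG$.
If $c=eG$, then summing over $x$ instead of $u$ gives
\[
\sum_{u,y}\sqrt{P(u,y)P(u+de,y)}=\prod_jZ_{dc_j}(W).
\]
For any $e$ with $eG\in C_i$, the definitions give
\[
Z_d(W^{(i)})=\sum_{u_0^i,\,y}\Biggl(\sum_{u_{i+1}^{\ell-1}}P(u,y)\Biggr)^{1/2}\Biggl(\sum_{u_{i+1}^{\ell-1}}P(u+de,y)\Biggr)^{1/2}.
\]
The Cauchy-Schwarz inequality yields the lower bound in~\eqref{eq:step}.
The product of the two inner sums equals $\sum_{e:\,eG\in C_i}\sum_{u_{i+1}^{\ell-1}}P(u,y)P(u+de,y)$, so subadditivity of the square root yields the upper bound.

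Now let $i=k$ and $eG=g_k$.
As $u_{k+1}^{\ell-1}$ varies, $x_0^k$ stays fixed and $x_{k+1}^{\ell-1}$ takes every value once.
The inner sums are therefore $\prod_{j\le k}q^{-1}W(y_j\mid x_j)$ and $\prod_{j\le k}q^{-1}W(y_j\mid x_j+dg_{kj})$, each multiplied by the same probability distribution of $y_{k+1}^{\ell-1}$.
Since $u_0^k\mapsto x_0^k$ is a bijection, \eqref{eq:prod} follows.
\end{proof}

\section{Channel Polarization on $q$-ary Channels}\label{sec:polar}
Consider the event of fast decay
\[
\cF:=\Bigl\{\limsup_{n\to\infty}Z(W_n)^{1/\Pi_n}<1\Bigr\},
\]
and let $\varphi(W)$ be its probability when the process starts from $W$.

\begin{theorem}\label{thm:polar}
Assume \textup{(A)}.
For every channel $W$, almost surely $I(W_n)\to1$ on $\cF$ and $I(W_n)\to0$ outside $\cF$.
Moreover, $P(\cF)=I(W)$.
\end{theorem}

The proof uses two lemmas.
The first says that a very good channel has a fair chance of fast decay.

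\begin{lemma}\label{lem:trap}
There is $\epsilon>0$, depending only on $q$ and $G$, such that $M(W)\le\epsilon$ implies $\varphi(W)\ge1/2$.
\end{lemma}
\begin{proof}
By~\eqref{eq:step}, $M(W^{(i)})\le q^\ell M(W)^{D_i}$.
Hence, with $R:=\sum_{n\ge1}1/\Pi_n$,
\begin{equation}\label{eq:tele}
M(W_n)^{1/\Pi_n}\le q^{\ell/\Pi_n}M(W_{n-1})^{1/\Pi_{n-1}}\le\dots\le q^{\ell R}M(W).
\end{equation}
The mean $\mathbb{E}[R]=\sum_{n\ge1}\mathbb{E}[1/D_{B_1}]^n$ is finite, because some $D_i$ is at least $2$.
By Markov's inequality, $R\le2\mathbb{E}[R]$ with probability at least $1/2$.
Take $\epsilon:=\frac12q^{-2\ell\mathbb{E}[R]}$.
\end{proof}

The second says that a very good channel is within reach unless $W$ is almost useless.

\begin{lemma}\label{lem:reach}
For any $\delta,\epsilon\in(0,1)$ there is $m$ such that every channel $W$ with $Z(W)\le1-\delta$ has a descendant $W'$ of depth at most $m$ with $M(W')\le\epsilon$.
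\end{lemma}
\begin{proof}
\emph{Step 1: finding a subgroup.}
The number $\sqrt{1-Z_d(W)}$ is the Euclidean distance between the function $(x,y)\mapsto\sqrt{W(y\mid x)/(2q)}$ and its translate by $d$ in $x$.
It is therefore subadditive in $d$.
Let $K$ be the additive group generated by those $d$ for which it is less than $\sqrt\delta/q$.
Each element of $K$ is a sum of at most $q$ generators, so $Z_d(W)>1-\delta$ for all $d\in K$.
Hence $K\ne\Fq$, and $M_K(W)\le1-\delta/q^2$.

\emph{Step 2: squaring.}
Let $a$ and $b$ be non-zero entries in two different positions of $g_k$.
By~\eqref{eq:prod}, $Z_d(W^{(k)})\le Z_{ad}(W)Z_{bd}(W)$.
By induction, after $r\ge1$ steps with index $k$ the parameter $Z_d$ is at most $Z_{a^rd}(W)Z_{b^rd}(W)$.
For $r=q-1$ this bound is $Z_d(W)^2$.
Thus $s(q-1)$ steps with index $k$ lead to a channel with
\[
M_K\le(1-\delta/q^2)^{2^s}.
\]
If $q$ is prime, then $K=\{0\}$ and the proof is finished by taking $s$ large.

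\emph{Step 3: shrinking the subgroup.}
Let $\{0\}\ne K\ne\Fq$.
We find an index $i$ and a subgroup $K'$ with $|K'|<|K|$ such that every channel $\widetilde W$ satisfies
\begin{equation}\label{eq:shrink}
M_{K'}(\widetilde W^{(i)})\le q^\ell M_K(\widetilde W).
\end{equation}
The set $\{\lambda\in\Fq:\lambda K\subseteq K\}$ is a subring, hence a subfield, and it is proper.
By (A), it misses some ratio $\lambda=g_{ij}/g_{ii}$.
Choose such a ratio with $i$ as large as possible, and put
\[
K':=\{d\in\Fq: dg_i\in K^\ell\}.
\]
Then $g_{ii}K'\subseteq\{x\in K:\lambda x\in K\}\subsetneq K$, so $|K'|<|K|$.

Suppose that $dc\in K^\ell$ for some $c\in C_i$, and write $dc=dg_i+\sum_{r>i}u_rg_r$.
For $r>i$, the choice of $i$ shows that $u_rg_{rr}\in K$ implies $u_rg_r\in K^\ell$.
We can therefore subtract the terms $u_rg_r$ for $r=\ell-1,\dots,i+1$ in turn without leaving $K^\ell$, because at its turn $u_rg_{rr}$ is the $r$-th coordinate of the remaining vector.
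This shows that $d\in K'$.
Consequently, for $d\notin K'$, each product in~\eqref{eq:step} has a factor $Z_{dc_j}$ with $dc_j\notin K$.
This proves~\eqref{eq:shrink}.

After Step 2, at most $q$ applications of Step 3 reduce the subgroup to $\{0\}$.
We reach a descendant of depth at most $s(q-1)+q$ with $M\le q^{\ell q}(1-\delta/q^2)^{2^s}$.
Choose $s$ so that this bound is at most $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
The event $\cF$ does not change when all the $\Pi_n$ are divided by one positive constant.
Hence $P(\cF\mid B_1,\dots,B_n)=\varphi(W_n)$.
Lemmas~\ref{lem:trap} and~\ref{lem:reach} now give, for each $\delta\in(0,1)$, an $m$ such that
\[
Z(W)\le1-\delta\quad\Longrightarrow\quad\varphi(W)\ge\tfrac12\ell^{-m}
\]
for all channels $W$.
Outside $\cF$, Proposition~\ref{prop:levy} gives $\varphi(W_n)\to0$ almost surely, and therefore $Z(W_n)\to1$.
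On $\cF$ we have $Z(W_n)\to0$ almost surely, since $\Pi_n\to\infty$.
By Lemma~\ref{lem:IZ}, $I(W_n)$ converges almost surely to the indicator of $\cF$.

Finally, let $U$ be uniform on $\Fq^\ell$, and let $Y$ be the output of $\ell$ uses of $W$ on the input $UG$.
The chain rule gives $\sum_iI(W^{(i)})=I(U;Y)=\ell I(W)$.
Thus $\mathbb{E}[I(W_n)]=I(W)$ for all $n$, and $P(\cF)=I(W)$ by bounded convergence.
\end{proof}

\section{Speed of Polarization}\label{sec:speed}
Let $Q(t)$ be the probability that a standard normal variable exceeds $t$.
Fix $t\in\mathbb{R}$ and $f(n)=o(\sqrt n)$, and put
\[
\tau_n:=E(G)n+t\sqrt{V(G)n}+f(n),\qquad
\cA_n:=\bigl\{Z(W_n)<2^{-\ell^{\tau_n}}\bigr\}.
\]

\begin{theorem}\label{thm:speed}
Assume \textup{(A)}. For every channel $W$,
\[
\liminf_{n\to\infty}P(\cA_n)\ge I(W)Q(t).
\]
If $Z_d(W)>0$ for all $d$, then also
\[
\limsup_{n\to\infty}P(\cA_n)\le I(W)Q(t).
\]
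\end{theorem}

The hypothesis of the converse part follows from the one in~\cite{Mori}, namely that any two inputs have a common possible output.
Letting $t\to\mp\infty$, and recalling that $Z(W_n)\to1$ outside $\cF$, one recovers the first-order result.
That is, $P(Z(W_n)<2^{-\ell^{\beta n}})$ tends to $I(W)$ for $0<\beta<E(G)$, and under the same hypothesis it tends to $0$ for $\beta>E(G)$.

\subsection{Proof of Theorem~\ref{thm:speed}}
Let
\[
\Lambda_n:=\log_\ell\log_2\frac1{Z(W_n)}\in[-\infty,\infty],\qquad
T_n:=\frac{\log_\ell\Pi_n-E(G)n}{\sqrt{V(G)n}},
\]
so that $\cA_n=\{\Lambda_n>\tau_n\}$.
The event $\cF_m:=\{Z(W_m)<1/2\}$ depends only on $B_1,\dots,B_m$.
For fixed $m$ and $s$, the central limit theorem for the remaining variables gives $P(\cF_m\cap\{T_n>s\})\to P(\cF_m)Q(s)$.
The indicator of $\cF_m$ converges almost surely to that of $\cF$, so
\begin{equation}\label{eq:clt}
\lim_{n\to\infty}P(\cF\cap\{T_n>s\})=I(W)Q(s).
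\end{equation}
Fix $\eta>0$.

\emph{Direct part.}
On $\cF$, the difference $\Lambda_n-\log_\ell\Pi_n$ is bounded below for large $n$, by the definition of $\cF$.
Hence the event $(\cF\cap\{T_n>t+\eta\})\setminus\cA_n$ occurs for only finitely many $n$, and its probability tends to $0$.

\emph{Converse part.}
The lower bound in~\eqref{eq:step} gives $\min_dZ_d(W_n)\ge(\min_dZ_d(W))^{\Pi_n}$, so $\Lambda_n-\log_\ell\Pi_n$ is bounded above.
Outside $\cF$ we have $\Lambda_n\to-\infty$ almost surely, while $\tau_n\to\infty$.
Hence, almost surely, $\cA_n\setminus(\cF\cap\{T_n>t-\eta\})$ occurs for only finitely many $n$, and its probability tends to $0$.

Both parts now follow from~\eqref{eq:clt} by letting $\eta\to0$. \qed

\subsection{Arbitrary kernels}
Theorems~5.17 and~5.18 of~\cite{Mori} state the speed in a conditional form.
There, polarization of the given channel is assumed in place of (A), and the kernel may be non-linear.
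The same proof covers this form.

Let the input alphabet be any set $\mathcal{X}$ of size $q$, and replace $uG$ by $g(u)$ for a bijection $g$ of $\mathcal{X}^\ell$.
For $x\ne x'$, put $Z_{x,x'}(W):=\sum_y\sqrt{W(y\mid x)W(y\mid x')}$.
Let $Z_{\min}$, $Z$ and $Z_{\max}$ be the minimum, average and maximum of these numbers.
Let $D_i(x,x')$ be the least Hamming distance between $g(u_0^{i-1},x,v)$ and $g(u_0^{i-1},x',w)$ over all $u_0^{i-1},v,w$.
Let $D_i^-$ and $D_i^+$ be its minimum and maximum over $x\ne x'$.

\begin{proposition}
Suppose that $I(W_n)$ converges almost surely to a $\{0,1\}$-valued limit.
Then the direct part of Theorem~\ref{thm:speed} holds with $D_i^-$ in place of $D_i$.
If $Z_{\min}(W)>0$, the converse part holds with $D_i^+$ in place of $D_i$.
In each case the corresponding variance is assumed to be positive.
\end{proposition}

The use of the central limit theorem in~\cite{Mori} presupposes a positive variance as well.
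For a linear kernel, the variance vanishes only if $(g_{ij})$ is diagonal.
Then $I(W_n)=I(W)\in\{0,1\}$, and the statement is trivial.

\begin{proof}
Let $\cF':=\{I(W_n)\to1\}$.
As before, $P(\cF')=I(W)$.
By Lemma~\ref{lem:IZ}, almost surely $Z(W_n)\to0$ on $\cF'$ and $Z(W_n)\to1$ outside it.
Writing $W^\ell$ for $\ell$ independent uses of $W$, we have
\[
Z_{x,x'}(W^{(i)})=q^{1-\ell}\sum_{u_0^{i-1},\,y}\Bigl(\sum_{v,w}W^\ell(y\mid g(u_0^{i-1},x,v))\,W^\ell(y\mid g(u_0^{i-1},x',w))\Bigr)^{1/2}.
\]
Taking the square root term by term, or keeping only a closest pair of words, gives
\[
Z_{\max}(W^{(i)})\le q^\ell Z_{\max}(W)^{D_i^-},\qquad
Z_{\min}(W^{(i)})\ge q^{-\ell}Z_{\min}(W)^{D_i^+}.
\]

Define $\Pi_n$ by the $D_i^-$.
By the first inequality, Lemma~\ref{lem:trap} holds with $Z_{\max}$ in place of $M$.
Since $Z_{\max}\le q^2Z$, on $\cF'$ we have $\varphi(W_n)\ge1/2$ for large $n$.
Proposition~\ref{prop:levy} then gives $\cF'\subseteq\cF$ up to a null set, so $\Lambda_n-\log_\ell\Pi_n$ is eventually bounded below on $\cF'$.

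Next define $\Pi_n$ by the $D_i^+$.
Iterating the second inequality as in~\eqref{eq:tele} gives $Z(W_n)^{1/\Pi_n}\ge q^{-\ell R}Z_{\min}(W)$, so $\Lambda_n-\log_\ell\Pi_n$ is almost surely bounded above.
In both cases the proof of Theorem~\ref{thm:speed} applies with $\cF'$ in place of $\cF$.
\end{proof}

\section{Reed-Solomon Kernel}\label{sec:RS}
Mori's Reed-Solomon kernel has size $\ell=q$.
Its $i$-th row lists the values of the monomial $x^{q-1-i}$ on $\Fq$, and the column of $x=0$ is multiplied by some $\gamma\ne0$.
The last row has weight $q$, and it is the only row that is non-zero in that column.
With $\gamma$ as the first pivot, triangularization therefore leaves the row of the monomial $x$ unchanged.
That row contains every element of $\Fq$, so (A) holds for every $\gamma\ne0$.

The set $C_i$ corresponds to the monic polynomials of degree $q-1-i$.
These have at most $q-1-i$ roots, and some have exactly that many, so $D_i=i+1$.
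Theorems~\ref{thm:polar} and~\ref{thm:speed} thus apply with $E(G)=q^{-1}\log_q(q!)$, the exponent found in~\cite{Mori}.

\section*{Summary}
Under (A), a bounded number of steps leads from any channel bounded away from pure noise to a very good channel, and from there fast decay has probability at least one half.
L\'evy's zero-one law leaves only two outcomes: the channel becomes useless, or $\log(1/Z(W_n))$ grows at least in proportion to the product of the partial distances.
Mori's polarization theorems and his second-order formula follow from this dichotomy and the one-step lower bound.

\end{document}
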